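\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\DeclareMathOperator{\hi}{hi}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\ord}{ord}
\title{Modified method of simplest equation with arbitrarily many exponentials: balance relations and classification of multiphase waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The modified method of simplest equation reduces a nonlinear partial differential equation to an algebraic system, but does not say when this system is solvable. We answer this question for the equations $L(\partial)u=\gamma u^d$ and for all products of negative powers of exponential sums. The order of $L$, the number of variables and the number of exponentials are arbitrary. Every solution is a monomial in the solutions of coupled logistic equations, and $L$ is an explicit product of first-order factors. We also prove a sharp balance relation for all polynomial equations: a localized solution in $n$ variables that is rational in exponentials forces $n+1$ real linear factors in the linear part of the equation.
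\end{abstract}

\section{Introduction}
Waves in fluids, plasmas and populations are described by nonlinear partial differential equations (NPDEs). An exact solution shows how such a wave depends on the parameters of the model, and it provides a benchmark for numerical schemes. For integrable equations, solutions with many phases follow from the inverse scattering transform \cite{ggkm} or from the method of Hirota \cite{hirota}. For nonintegrable equations they are rare. A well-known example is the two-front solution of Kawahara and Tanaka \cite{kt}.

Kudryashov's \emph{method of simplest equation} \cite{k05} and its modified version \cite{vdk} build solutions of an NPDE from solutions of a simpler equation. Vitanov and Dimitrova \cite{vd14} proved that the substitution $u=\gamma/\cosh^2(\alpha x+\beta t)$ turns any polynomial NPDE into an algebraic system whose nontrivial solutions give solitary waves. This was extended to all negative powers of $\cosh$ in \cite{vdi17}. Powers of the logistic function play the same role for kinks \cite{k15,dekh}. The review \cite{v19} presents the version with several simplest equations, MMSEn, later called the Simple Equations Method \cite{sesm,v23}. Here $u=G(F)$, where $F$ is typically a polynomial in several exponentials. The method reproduces the multisolitons of integrable equations.

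These results give sufficient conditions. One fixes the number of exponentials and the degree of $F$, and then tries to solve the algebraic system. A failure says nothing about a larger ansatz. For a single phase, singularity analysis can sometimes show that a list of solutions is complete \cite{erem}.

Below we obtain results that hold for an ansatz of any size. Theorem 1 gives balance relations for all polynomial NPDEs and all localized solutions rational in exponentials. Theorem 2 is the main result. It replaces the profiles of \cite{vd14,vdi17} by products of negative powers of arbitrary exponential sums. For semilinear equations with one nonlinear term it gives a necessary and sufficient condition of solvability, together with all solutions. We know of no earlier classification of this kind.

Several ingredients have precedents. Localized solutions made of exponentials occur as dromions of systems with auxiliary potentials \cite{blmp}, and Hietarinta \cite{hiet} constructed them for classes of bilinear systems. The link between facets of a Newton polytope and linear factors is familiar from Mellin transforms \cite{np}. Step 3 of our proof adapts the idea that the periods of a hypergeometric integral locally determine its branch points \cite{dm}. The sufficiency part of Theorem 2 is the classical contiguity relation for Dirichlet densities. The main work lies in the necessity part.

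\section{MMSEn and its balance relations for localized solutions}
Let $x\in\mathbb R^n$ denote all independent variables, possibly including time, and put $\partial_\xi=\xi\cdot\nabla$ for $\xi\in\mathbb R^n$. All differential operators have constant complex coefficients. An \emph{exponential sum} is a finite sum
\begin{equation}
T=\sum_a c_ae^{a\cdot x},\qquad a\in\mathbb R^n,\quad c_a\in\mathbb C .
\end{equation}
Its Newton polytope $\Delta(T)$ is the convex hull of the exponents that occur in it. One has $\Delta(TT')=\Delta(T)+\Delta(T')$.

A \emph{wave} is a product $g=T_1^{q_1}\cdots T_s^{q_s}$ of real powers of nonzero exponential sums. We fix the branches locally; all identities below persist under analytic continuation. Every nonzero rational function of exponentials is a wave. This includes Hirota's quotients, derivatives of $\ln F$, and polynomials in functions $\tanh(a\cdot x)$.

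\emph{Levels.} Fix $\xi\ne0$. A function $\varphi$ has \emph{level} $l$ if $\partial_\xi\varphi=l\varphi$. The binomial series gives two expansions of a wave, which describe $g(x+t\xi)$ as $t\to\pm\infty$:
\[
g=g^++\text{terms of lower levels},\qquad g=g^-+\text{terms of higher levels}.
\]
The levels of the waves $g^+$ and $g^-$ are denoted by $\hi_\xi g$ and $\lo_\xi g=-\hi_{-\xi}g$. Both are additive under multiplication. If $M(\partial)g\neq0$, then it is again a wave. Since differentiation preserves levels,
\begin{equation}\label{mono}
\hi_\xi M(\partial)g\le\hi_\xi g,\qquad \lo_\xi M(\partial)g\ge\lo_\xi g .
\end{equation}

\emph{Factors.} The exponents in a given problem generate a free abelian group of finite rank. The sums with exponents in this group form a Laurent polynomial ring $\mathcal E$, with fraction field $\mathcal K$. Factorization in $\mathcal E$ is unique, and the units are the monomials $ce^{a\cdot x}$.

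An irreducible $\rho\in\mathcal E$ is \emph{transversal} to $\xi$ if its width $w(\rho)=\hi_\xi\rho-\lo_\xi\rho$ is positive. This holds exactly when $\rho$ does not divide $\partial_\xi\rho$. Indeed, $\partial_\xi\rho=b\rho\ne0$ implies $\Delta(b)+\Delta(\rho)\subset\Delta(\rho)$, so $b$ is constant. Hence the order $\ord_\rho g\in\mathbb R$ of a wave along $\rho$ can be read from the simple poles of its logarithmic derivatives. In particular, a wave that has a level has no transversal zeros or poles. In general
\begin{equation}\label{width}
\hi_\xi g-\lo_\xi g=\sum_\rho w(\rho)\ord_\rho g .
\end{equation}

Finally, put
\[
\Omega(g)=\{\kappa\in\mathbb R^n:\ \kappa\cdot\xi+\hi_\xi g\le0\ \text{ for all }\xi\ne0\}.
\]
The function $\hi_\xi g$ is piecewise linear in $\xi$. So $\Omega(g)$ is a polytope, cut out by finitely many of these inequalities. We call $g$ \emph{confined} if $\Omega(g)$ has interior points. We call it \emph{localized} if $0$ is one of them, i.e., if $\hi_\xi g<0$ for all $\xi\ne0$. A wave that tends to zero at infinity in $\mathbb R^n$ is localized.

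\begin{lemma}
Let $g$ be a confined wave.
\begin{enumerate}
\item[(a)] Let $\xi$ be an outer normal to a facet of $\Omega(g)$ and $c=-\hi_\xi g$. If $M(\partial)g^+=0$, then $\partial_\xi+c$ divides $M$.
\item[(b)] If $M(\partial)g=0$, then $M=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (b) is trivial for $n=0$. Assume it in dimension $n-1$.

(a) Multiply $g$ by an exponential and shift $M$ accordingly. We may then assume that $0$ lies in the relative interior of the facet, so that $c=0$. The only supporting hyperplane at $0$ is normal to $\xi$. Hence $\hi_\eta g<0$ for $\eta\notin\mathbb R\xi$. For such $\eta$ and small $t>0$ we have $\hi_{\xi+t\eta}g=t\hi_\eta g^+$, so $\hi_\eta g^+<0$. Thus $g^+$ is constant along $\xi$ and is localized on a complementary hyperplane. By induction, $M$ vanishes when $\partial_\xi$ is set to $0$.

(b) Let $M\ne0$ have the least degree among the operators that annihilate $g$. By (a), $M=(\partial_\xi+c)M'$. The nonzero wave $\psi=M'g$ has level $-c$. As $g$ is confined, $\hi_\xi g+\hi_{-\xi}g<0$. Eq.~(\ref{mono}) now gives the contradiction $\hi_\xi\psi\le\hi_\xi g<\lo_\xi g\le\lo_\xi\psi$.
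\end{proof}

\begin{theorem}
Let $\mathcal P$ be a polynomial in $u$ and its derivatives, with constant coefficients and no constant term. Let $L(\partial)u$ be its linear part. If a localized wave $u$ solves $\mathcal P=0$, then $L$ is divisible by
\begin{equation}\label{balance}
\prod_F(\partial_{\xi_F}+c_F),\qquad c_F=-\hi_{\xi_F}u>0,
\end{equation}
where $F$ runs over the facets of $\Omega(u)$ and $\xi_F$ is an outer normal to $F$. In particular, a nonzero $L$ has at least $n+1$ distinct real linear factors, and their directions span $\mathbb R^n$.
\end{theorem}

\begin{proof}
With respect to $\xi_F$, the nonlinear monomials contain only levels $\le-2c_F$. The terms of level $-c_F$ therefore give $L(\partial)u^+=0$, and part (a) of the Lemma applies. An $n$-dimensional polytope has at least $n+1$ facets, and their normals span $\mathbb R^n$.
\end{proof}

\section{Solution of the algebraic system of MMSEn for semilinear equations}
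We consider the equations
\begin{equation}\label{main}
L(\partial)u=\gamma u^d,\qquad \gamma\ne0,\quad d>1,\quad p=\frac1{d-1},
\end{equation}
where $d$ is real. We search for solutions of the form
\begin{equation}\label{ansatz}
u=T_1^{-q_1}\cdots T_s^{-q_s},\qquad q_i>0,
\end{equation}
with arbitrary nonzero exponential sums $T_i$. We assume that $u$ \emph{depends on all variables}, i.e., $\partial_\eta u\ne0$ for real $\eta\ne0$. Otherwise a traveling-wave substitution gives a problem of the same kind with smaller $n$.

The simplest equations that arise are as follows. Let $P_1,\dots,P_r$ be exponential sums with at least two terms each, and let $J_1,\dots,J_r$ be disjoint nonempty index sets. To the indices $j\in J_i$ assign distinct terms $m_j$ of $P_i$ and vectors $\xi_j$. We require that, with respect to $\xi_j$:
\begin{enumerate}
\item[(i)] $P_i-m_j$ has a level, which exceeds the level of $m_j$ by $1$;
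\item[(ii)] every $P_{i'}$ with $i'\ne i$ has a level.
\end{enumerate}
Put $f_j=m_j/P_i$ and $\partial_j=\partial_{\xi_j}$. Differentiation gives
\begin{equation}\label{logistic}
\partial_jf_l=\begin{cases}f_l(f_j-\delta_{jl})&\text{if $j,l$ lie in the same $J_i$},\\0&\text{otherwise}.\end{cases}
\end{equation}
We call such data a \emph{logistic system}. Below, $(a)_k=a(a+1)\cdots(a+k-1)$.

\begin{theorem}
A function \textup{(\ref{ansatz})} that depends on all variables solves Eq.~\textup{(\ref{main})} if and only if there are a logistic system, positive integers $k_j$ and nonzero constants $C,\lambda$ such that
\begin{equation}\label{answer}
u^{d-1}=C\prod_jf_j^{k_j},\qquad
L=\lambda\prod_j\prod_{l=0}^{k_j-1}(\partial_j+pk_j+l),
\end{equation}
\begin{equation}\label{const}
\gamma C=\lambda\prod_{i=1}^r(pK_i)_{K_i},\qquad K_i=\sum_{j\in J_i}k_j .
\end{equation}
The solution is localized if and only if the data can be chosen with $P_i=\sum_{j\in J_i}m_j$ for all $i$. In this case $\Omega(u)$ is a product of $r$ simplices.
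\end{theorem}

\begin{proof}
For a monomial $f^\alpha=\prod f_l^{\alpha_l}$ and $j\in J_i$, Eq.~(\ref{logistic}) gives
\begin{equation}\label{raise}
(\partial_j+\alpha_j)f^\alpha=\Big(\sum_{l\in J_i}\alpha_l\Big)f_jf^\alpha .
\end{equation}
Start from $\alpha_j=pk_j$ and raise each exponent $k_j$ times. This proves sufficiency. Necessity is proved in seven steps.

\medskip\noindent\textbf{1.) Reduction to one exponential sum.}
Put $\tau=1/(\gamma u^{d-1})$. Then
\begin{equation}\label{tau}
L(\partial)u=u/\tau ,
\end{equation}
so $\tau\in\mathcal K$. By Eq.~(\ref{ansatz}) all orders of $\tau$ are nonnegative, so $\tau\in\mathcal E$. A constant factor in $u$ does not affect Eq.~(\ref{tau}), and we take $u=\tau^{-p}$.

Eqs.~(\ref{mono}) and (\ref{tau}) give $\hi_\xi\tau\ge0$ for all $\xi$. Thus $\Delta=\Delta(\tau)$ contains $0$. It has dimension $n$ because $u$ depends on all variables. Hence $u$ is confined, with $\Omega(u)=p\Delta$.

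Call a facet of $\Delta$ \emph{active} if it does not contain $0$. Since $\Delta$ is bounded, a ray that starts at $0$ and enters $\Delta$ must leave it through an active facet. In other words,
\begin{equation}\label{ray}
0\ne y\in\Delta\ \Longrightarrow\ \xi\cdot y>0\ \text{ for the outer normal $\xi$ of some active facet}.
\end{equation}
It follows that \emph{every irreducible factor $\rho$ of $\tau$ is transversal to some active normal}. To see this, write $0=a+b$ with $a\in\Delta(\rho)$ and $b\in\Delta(\tau/\rho)$. Then apply Eq.~(\ref{ray}) to $y=a'-a$, where $a'\ne a$ is another point of $\Delta(\rho)$.

In steps 2.)--6.) we fix an active facet with outer normal $\xi$. Levels and transversality refer to $\xi$ unless stated otherwise. Let $P$ be the product of the distinct transversal irreducible factors of $\tau$, and put
\[
D=\partial_\xi,\qquad h=\hi\tau>0,\qquad \omega=D\tau/\tau,\qquad \varepsilon=\hi P-\lo P>0 .
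\]

\medskip\noindent\textbf{2.) Removal of linear factors from $L$.}
Suppose that $(D+c_1)\cdots(D+c_k)$ divides $L$, where $ph\le c_i<(p+1)h$. Apply to $u$ the quotient of $L$ by the first $i$ factors, and write the result as $\psi_i=S_i\tau^{-p-1}$. Then $S_0=1$, $S_i\in\mathcal E[1/\tau]$, and $(D+c_i)\psi_i=\psi_{i-1}$, i.e.,
\begin{equation}\label{ode}
DS_i+c_iS_i-(p+1)\omega S_i=S_{i-1}.
\end{equation}
We claim that $S_k^-$ is a nonzero constant and that
\begin{equation}\label{S}
\ord_\rho S_k=k\quad(\rho\mid P),\qquad
k\varepsilon\le\hi S_k\le(p+1)h-\min_i c_i .
\end{equation}

Along a transversal $\rho$, the operator $D+c$ lowers a nonzero order by exactly one. It takes a wave of order zero to a function regular along $\rho$. For $\rho\mid P$ the order of $\psi_0$ is negative. If the order of $\psi_{i-1}$ is negative or nonintegral, then the order of $\psi_i$ is nonzero and larger by one. So it is again negative or nonintegral. By induction, $\ord_\rho S_k=k$.

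Next, $\lo\psi_i\ge\lo u\ge0>-c_i$. Hence $D+c_i$ multiplies $\psi_i^-$ by a nonzero number, and $S_k^-$ is constant. At the other end, $\hi\psi_i$ equals either $-c_i$ or $\hi\psi_{i-1}$. This gives the upper bound in Eq.~(\ref{S}). The lower bound follows from Eq.~(\ref{width}), since $S_k$ has no transversal poles.

\medskip\noindent\textbf{3.) Rigidity of the profile along $\xi$.}
The right-hand side of Eq.~(\ref{tau}) contains only levels $\le-(p+1)h$. So $L(\partial)u^+=0$, and $D+ph$ divides $L$ by the Lemma. Apply step 2.) to this one factor, and write $\psi=\psi_1$, $S=S_1$. As $\hi S>0$, we must have $\hi\psi=-ph$ and $\hi S=h$.

The wave $g=\psi/\psi^+$ satisfies $g^+=1$ and $Dg=g/S$. Hence all terms of the descending expansion of $g-1$ have level $\le-h$. For $\eta\in\mathbb R^n$ put
\[
v_\eta=\frac{\partial_\eta g}{Dg}=S\,\frac{\partial_\eta g}{g}
=\partial_\eta S-(p+1)S\frac{\partial_\eta\tau}{\tau}-S\frac{\partial_\eta\psi^+}{\psi^+}\in\mathcal K .
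\]
Suppose that $v_\eta\ne0$. The first expression gives $\hi v_\eta\le0$. The second gives $\lo v_\eta\ge0$. The third shows that $v_\eta$ has no transversal poles, because $S$ vanishes along $P$ and $\psi^+$ has a level. By Eq.~(\ref{width}), $v_\eta$ has no transversal zeros either, and it has level $0$.

Thus $Dv_\eta=0$ in all cases. The derivation $\delta_\eta=\partial_\eta-v_\eta D$ commutes with $D$, preserves levels and annihilates $g$. From $S=g/Dg$ and Eq.~(\ref{ode}) we obtain
\begin{equation}\label{rigid}
\delta_\eta S=0,\qquad\delta_\eta\omega=0 .
\end{equation}

\medskip\noindent\textbf{4.) Comparison of two active facets.}
Suppose that some $\rho\mid P$ is not transversal to $\eta$. In the identity $\partial_\eta S=v_\eta DS$, the left-hand side vanishes along $\rho$, while $\ord_\rho DS=0$. A nonzero $v_\eta$ would have order $0$ along $\rho$. Hence $v_\eta=0$ and $\partial_\eta S=\partial_\eta\omega=0$. Since $S$ vanishes along $P$, no factor of $P$ is then transversal to $\eta$.

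Let $\xi'$ and $P'$ belong to another active facet. Apply this observation with $\eta=\xi'$, and then with the two facets interchanged. We obtain the alternative:
\begin{equation}\label{alt}
\begin{gathered}
\text{either $P'=P$ up to a monomial factor,}\\
\text{or $P$ and $P'$ are coprime and }\partial_{\xi'}S=\partial_{\xi'}\omega=0 .
\end{gathered}
\end{equation}
The only possible poles of $S$ lie along factors $\rho'$ of $\tau$ that do not divide $P$. By step 1.), such a factor divides some $P'$. Then $\partial_{\xi'}S=0$, which excludes a pole along $\rho'$. Therefore $S\in\mathcal E$.

\medskip\noindent\textbf{5.) The balance procedure.}
Write the descending expansion of $u$ as
\[
u=u^+(u_0+u_1+\cdots),\qquad u_0=1,
\]
where $0\ne u_i\in\mathcal K$ has level $-\mu_i$ and $0=\mu_0<\mu_1<\cdots$.

We first show that \emph{$D+ph+\mu_i$ divides $L$ whenever $\mu_i<h$.} The series $\ln(u/u^+)$ has only negative levels, and $D\ln(u/u^+)=-p(\omega-h)$. By Eq.~(\ref{rigid}), $\delta_\eta$ annihilates this series. Hence it annihilates each $u_i$, as well as $S^+$. This means that
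\[
\partial_\eta u_i/u_i=-\mu_iv_\eta,\qquad \partial_\eta S^+/S^+=hv_\eta
\]
for all $\eta$. Consequently
\begin{equation}\label{layer}
u^+u_i=\text{const}\cdot(\tau^+)^{-p}(S^+)^{-\mu_i/h}.
\end{equation}
By step 4.), $S^+$ is an exponential sum. So the wave (\ref{layer}) is confined on a hyperplane complementary to $\xi$: its polytope there is a copy of $p\Delta(\tau^+)+(\mu_i/h)\Delta(S^+)$, which has dimension $n-1$. For $\mu_i<h$, Eq.~(\ref{tau}) shows that $L$ annihilates this wave. By part (b) of the Lemma, $L$ vanishes at $D=-ph-\mu_i$, as claimed.

Next we show that \emph{$\mu_{i+1}$ exists and $\mu_{i+1}-\mu_i\le\varepsilon$.} The operator $PD+pP\omega$ annihilates $u$. Its coefficients are exponential sums whose levels lie in the interval $[\lo P,\hi P]$ of length $\varepsilon$. If the expansion ended at $\mu_i$, or had a larger gap there, this operator would also annihilate $U=u^+(u_0+\dots+u_i)$. Then $DU/U=Du/u$, and so $\lo U=\lo u\ge0$. But $\lo U=-ph-\mu_i<0$.

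Let $k\geq1$ be the number of indices with $\mu_i<h$. The second statement gives $h\le\mu_k\le k\varepsilon$. The first provides $k$ distinct factors of $L$, and Eq.~(\ref{S}) gives $k\varepsilon\le h$. Thus equality holds throughout. We rescale $\xi$ so that $\varepsilon=1$. Then
\begin{equation}\label{hk}
h=k,\qquad \mu_i=i\quad(0\le i\le k).
\end{equation}

\medskip\noindent\textbf{6.) The simplest equation.}
Apply step 2.) to the single factor $D+(p+1)k-1$, and call the resulting function $S_*$. It has no transversal poles, $\hi S_*=1$, and $S_*^-$ is a constant $\sigma\ne0$. So $S_*$ is a finite sum of terms with levels in $[0,1]$. Eq.~(\ref{ode}) becomes
\begin{equation}\label{last}
DS_*-S_*-1=(p+1)S_*(\omega-k).
\end{equation}
Since $\mu_1=1$, we have $\hi(\omega-k)=-1$. The right-hand side of Eq.~(\ref{last}) thus has no positive levels, and $S_*$ has no terms with levels in $(0,1)$. Hence $S_*=\sigma(1+Y)$ with $DY=Y$, and Eq.~(\ref{last}) gives
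\begin{equation}\label{omega}
\omega=k-\frac{\nu}{1+Y}=k-\nu+\nu\,\frac{D(1+Y)}{1+Y}
\end{equation}
with a constant $\nu$.

By Eqs.~(\ref{width}) and (\ref{S}), the only transversal zeros of $1+Y$ are simple zeros along $P$. The poles in Eq.~(\ref{omega}) then show that all factors of $P$ occur in $\tau$ with the same multiplicity $\nu$.

The function $1+Y$ lies in $\mathcal E[1/\tau]$ and is a function of $\omega$. As at the end of step 4.), Eq.~(\ref{alt}) shows that it has no poles. It has no nontransversal irreducible factor, since such a factor would divide $(1+Y)^-=1$. Therefore $1+Y=P/m$ for a monomial $m$. This $m$ is a term of $P$, and $P-m=mY$ has a level one higher than that of $m$.

\medskip\noindent\textbf{7.) Construction of the solution.}
Label the active facets by $j$. Group them into classes $J_i$ according to Eq.~(\ref{alt}), and let $P_i$ be the common sum $P$ of the class $J_i$. Steps 5.) and 6.) provide $\xi_j$, $k_j$ and $m_j$ with properties (i) and (ii). By steps 1.) and 6.),
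\[
\tau=\text{const}\cdot e^{a\cdot x}\prod_iP_i^{\nu_i}.
\]
The terms $m_j$ of one class are distinct. Indeed, if $m_j=m_l$, then the linear function $\xi_j-\xi_l$ is constant on every $\Delta(P_i)$. It is then constant on $\Delta$, so $j=l$. We have obtained a logistic system.

Let $a_j$ be the exponent of $m_j$. Write $0=a+\sum_i\nu_ib_i$, where $b_i$ is a convex combination of the exponents of $P_i$. Let $\beta_j$ be the weight of $a_j$ in $b_i$. Pairing with $\xi_j$ and using $\hi_{\xi_j}\tau=k_j$, we find $k_j=\nu_i\beta_j$.

Suppose that an exponent $b$ of $P_i$, different from all $a_j$ with $j\in J_i$, has positive weight. Take $j\in J_i$. Then $y=t(a_j-b)$ lies in $\Delta$ for small $t>0$. However, $\xi_j\cdot y=-t$ and $\xi_l\cdot y=0$ for all $l\ne j$. This contradicts Eq.~(\ref{ray}).

Thus $\nu_i=K_i$ and $a=-\sum_jk_ja_j$, i.e., $1/\tau=\text{const}\cdot\prod_jf_j^{k_j}$. By the sufficiency part, the operator (\ref{answer}), (\ref{const}) maps $u$ to $\gamma u^d$. By part (b) of the Lemma, it equals $L$.

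Finally, $u$ is localized exactly when $0$ is an interior point of $\Delta$. This holds exactly when all weights above can be chosen positive, i.e., when $P_i=\sum_{j\in J_i}m_j$ for all $i$. In this case fix one index $j_i$ in each class. The differences $a_j-a_{j_i}$ with $j\in J_i\setminus\{j_i\}$ are linearly independent, as one sees by pairing them with the $\xi_j$. Hence $\Delta$ is a product of simplices.
\end{proof}

\section{Application to several classes of equations}
\emph{One phase.} For $n=1$, $d=2$ and $f=1/(1+e^x)$, Eq.~(\ref{answer}) associates $(\partial+2)(\partial+3)$ with $f^2$. This is the Fisher kink of Ablowitz and Zeppetella \cite{az}. It associates $(\partial^2-4)(\partial^2-9)$ with $f^2(1-f)^2$, which is the $1/\cosh^4$ wave of the Kawahara equation.

\emph{Localized waves.} Take $P=1+e^{x_1}+\dots+e^{x_n}$, and let $f_0,\dots,f_n$ be its terms divided by $P$. Then $\partial_j=-\partial/\partial x_j$ for $j\ge1$ and $\partial_0=\sum_j\partial/\partial x_j$. The function $u=f_0f_1\cdots f_n$ is smooth and positive, and it decays exponentially in all directions. By Eq.~(\ref{raise}), for every integer $d\ge2$,
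\begin{equation}\label{simplex}
\prod_{j=0}^n\prod_{l=1}^{d-1}(\partial_j+l)\,u=(n+1)_{(d-1)(n+1)}\,u^d .
\end{equation}
The case $d=2$ shows that the bound $n+1$ of Theorem 1 is attained in every dimension. Linear combinations of Eqs.~(\ref{simplex}) give, for every polynomial nonlinearity without a constant term, an equation with this localized solution. For $n=d=2$, a linear change of variables leads to
\begin{equation}
\begin{gathered}
2u_{xxx}-6u_{xyy}-3u_{xx}-3u_{yy}+u=u^2,\\
u=60\Big[e^{-x/3}+2e^{x/6}\cosh\frac{y}{2\sqrt3}\Big]^{-3}.
\end{gathered}
\end{equation}

For $n\ge2$, Eqs.~(\ref{simplex}) fail the Painlev\'e test. Their order is $N=(d-1)q\ge3$, where $q=n+1$. The resonances $z$ on a noncharacteristic manifold satisfy $(q-z)_N=(q+1)_N$. On the interval $1-N\le y\le0$ we have $|(y)_N|\le N!<(q+1)_N$, and outside it $(y)_N$ has no critical points. So at most two of the $N$ resonances are real.

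Theorem 1 also gives nonexistence results. Consider traveling waves in two or more space dimensions. For the isotropic reaction-diffusion, Swift--Hohenberg and Kuramoto--Sivashinsky equations, the principal part of $L$ is a power of the Laplacian. It has no real linear factor. For the Zakharov--Kuznetsov and Kadomtsev--Petviashvili equations, the only such factor is $\partial_x$. Hence none of these equations has a localized traveling wave that is rational in real exponentials, however many are used.

\emph{Reaction-diffusion and reaction-telegraph equations.} One of the basic classes in \cite{v19}, with one nonlinear term, is
\begin{equation}\label{class}
\sum_{l=1}^{N_1}\alpha_l\frac{\partial^lu}{\partial t^l}+\sum_{l=1}^{N_2}\beta_l\frac{\partial^lu}{\partial x^l}+\mu u=\gamma u^d,\qquad \alpha_{N_1}\beta_{N_2}\ne0 .
\end{equation}
By Theorem 2, a solution (\ref{ansatz}) that is not a traveling wave requires $L$ to split into real linear factors. If $N_1\ne N_2$, the principal part would force all factors to involve only one variable, which is impossible. If $N_1=N_2$, the principal part has $N_1$ distinct linear factors, of which at most two are real. Therefore \emph{all solutions \textup{(\ref{ansatz})} of Eq.~\textup{(\ref{class})} are traveling waves unless $N_1=N_2\le2$.}

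As an example of the exceptional case, take
\begin{equation}\label{tel}
u_{tt}+2\alpha u_t-u_{xx}+u=u^d,\qquad \alpha\ge0 .
\end{equation}
The operator splits only at the critical damping $\alpha=1$. Then $\partial_{1,2}=p(\partial_t\pm\partial_x)$ and $k_1=k_2=1$. The two indices lie either in one class or in two. So Theorem 2 gives exactly two families of solutions (\ref{ansatz}) that are not traveling waves:
\begin{equation}
u^{d-1}=\frac{2(d+1)\,m_1m_2}{(1+m_1+m_2)^2},\qquad
u^{d-1}=\frac{m_1m_2}{(1+m_1)(1+m_2)} .
\end{equation}
Here $m_{1,2}=C_{1,2}\,e^{-(d-1)(t\pm x)/2}$ and $C_1C_2\ne0$. The first family contains
\begin{equation}
u=(2d+2)^{\frac1{d-1}}\Big[2\cosh\frac{(d-1)x}{2}+c\,e^{(d-1)t/2}\Big]^{-\frac2{d-1}} .
\end{equation}
This solution tends to the stationary solitary wave as $t\to-\infty$. It decays to zero as $t\to+\infty$ if $c>0$, and it blows up in finite time if $c<0$.

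\emph{Derivatives in the nonlinear term.} Let $L(\partial)u=L_1(\partial)u^d$, where $L_1\ne0$ is homogeneous. This covers the terms $(u^d)_x$, $(u^d)_{xx}$ and $\nabla^2u^d$. Let $u$ be a localized solution (\ref{ansatz}) in which the $T_i$ have positive coefficients. The Fourier transforms of $u$ and $u^d$ are holomorphic and nonzero at the origin. So the symbol $L/L_1$ is holomorphic there, and comparison of homogeneous components shows that it is a polynomial. Then $(L/L_1)(\partial)u=u^d$, and Theorem 2 classifies these solutions too.

\section{Concluding remarks}
For Eq.~(\ref{main}) and the ansatz (\ref{ansatz}), the last step of MMSEn has been carried out for all sizes of the ansatz at once. The simplest equations need not be guessed, since the equation forces the logistic system (\ref{logistic}). The nonlinear algebraic system is replaced by the factorization of the single polynomial $L$. For general polynomial equations, Theorem 1 gives a test for localized solutions that uses only the linear part.

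Both theorems concern real exponents. Theorem 2 also assumes one nonlinear term and only negative powers, and neither assumption can be dropped. The function $1/(c+\cosh x)$ solves a quadratic-cubic equation, and the solution of \cite{kt} has a nontrivial numerator; in general neither has the form (\ref{answer}). We do not know whether several nonlinear terms allow further localized solutions (\ref{ansatz}) when $n\ge2$.

\end{document}
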